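\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\mean}[1]{\left\langle #1 \right\rangle}
\newcommand{\IInt}[3]{\int_{#2}^{#3}\dd #1\;}
\newcommand{\Wint}{\int_0^\infty\frac{\dd\omega}{2\pi}\;}
\newcommand{\ps}{p_\mathrm{s}}
\newcommand{\js}{j_\mathrm{s}}
\newcommand{\vs}{\nu_\mathrm{s}}
\newcommand{\vm}{v_\mathrm{s}}
\newcommand{\vl}{\nu_\mathrm{lin}}
\newcommand{\td}{t_\mathrm{d}}
\newcommand{\KL}{\mathcal D}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}

\begin{document}

\title{Restoring the fluctuation-dissipation theorem beyond Markovian dynamics
  and linear response}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We show that the equilibrium form of the fluctuation-dissipation theorem
  (FDT) can be restored for every observable, to all orders in the probing
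  force, and for Langevin dynamics with inertia, memory, delay, or hidden
  degrees of freedom. Each observable has to be referred to its mean
  conditioned on the {\em outgoing} noise, which the particle returns to the
  heat bath. This correction is the smallest possible one, and it is
  controlled by the entropy production. As a consequence, the FDT violation of
  any coordinate in any frequency band yields a lower bound on the entropy
  production.
\end{abstract}

\section*{Introduction}

In equilibrium, a passive record of thermal fluctuations suffices to predict
how a system reacts to a weak force~\cite{kubo}. Driving destroys this link.
For an overdamped particle driven along a ring, Speck and Seifert found that it
can be re-established by a change of reference: the velocity relative to the
local mean velocity obeys the fluctuation-dissipation theorem (FDT) in its
equilibrium form~\cite{spec06}. Their result was extended to state observables
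and to general finite-dimensional diffusions by passing to the Lagrangian frame
of the local mean velocity~\cite{chet08,chet09}. Other exact relations modify
the variable conjugate to the
perturbation~\cite{agar72,pros09,seif10,soko26}. All of these constructions
rest on a complete Markovian description and its probability densities. Indeed,
the failure of such relations serves as a test for hidden
variables~\cite{engb23,goer26}. Response formulas based on path weights do
survive in the presence of memory~\cite{maes13}, but they carry an extra term
and do not have the equilibrium form.

A second line of work asks how the size of the violation is tied to
dissipation~\cite{cugl97,spec06}. The Harada-Sasa equality gives the heat flow
as an integral of the violation over all frequencies~\cite{hara05}. Its
integrand has no definite sign, so that data from a finite band do not even
provide a bound. Recent finite-frequency theories relate spectra to responses
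for Markovian dynamics~\cite{dech25,zhen26,kwon26}. The violation itself has
been bounded by Gu for jump processes on finitely many states~\cite{gu26}, with
prefactors that involve the stationary probabilities and either a spectral gap
or the maximum of the spectrum. Langevin dynamics is left open there.

In this Letter, we first construct a restoration that needs neither the Markov
property nor stationarity. It applies to every observable and to arbitrarily
strong perturbations, and among all corrections that achieve this it has the
smallest mean square. We then show that the entropy production limits the size
of the correction. This leads to a bound on the violation to which every
frequency contributes with the same sign, and which contains no property of the
hidden degrees of freedom. The mathematical tools are standard results of
filtering and information theory, which we quote where they are needed.

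\section*{The system}

We single out $d$ ``tagged'' coordinates $x$ of a possibly much larger system.
For $t\geqslant0$ they obey
\begin{equation}
  \label{eq:lang}
  m\ddot x(t) = -\gamma\dot x(t) + F(t) + h(t) + \xi(t),
\end{equation}
where $\xi$ is Gaussian white noise with
$\mean{\xi(t)\xi^\top(\tau)}=2\gamma T\delta(t-\tau)$ and $k_\mathrm{B}=1$.
The mass $m\geqslant0$ may differ between components, and unequal friction
coefficients can be absorbed by rescaling the coordinates. The probing force
$h(t)$ is piecewise constant but not necessarily small. Averages with and
without it are written $\mean{\cdot}_h$ and $\mean{\cdot}$. Equations
containing white noise are understood after integration over time.

The term $F(t)$ collects all other forces. It may depend nonlinearly on the
whole past of $x$ and on hidden variables, which covers other particles,
viscoelastic modes, active forces, and delayed feedback. We only require a
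unique causal solution. This means that the history of the system up to time
$t$ is a function of the sum $\xi+h$ on $[0,t]$ and of further random data
(initial state, prehistory, other noises), which are independent of $\xi$ and
unaffected by $h$. We denote the regular part of the velocity by
\begin{equation}
  u \equiv \dot x \quad (m>0), \qquad u \equiv F/\gamma \quad (m=0).
\end{equation}
We assume that $\mean{u^2}$ is integrable over finite times and that
displacements have finite exponential moments. An observable $A(t)$ is any
square-integrable functional of the history up to time $t$.

The central quantity will be
\begin{equation}
  \label{eq:z}
  z(t) \equiv m\ddot x(t) - \gamma\dot x(t) - F(t)
  = \xi(t) + h(t) - 2\gamma\dot x(t).
\end{equation}
It is the noise that would be needed to run the same motion backwards. If the
bath is pictured as Nyquist's transmission line~\cite{nyqu28}, $\xi$ is the
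incoming wave and $z$ the reflected one. We therefore call $z$ the {\em
  outgoing noise}. It is determined by the trajectory of the tagged coordinates
and the total force on them, regardless of how many variables produce this
force. In the unperturbed system,
\begin{equation}
  \label{eq:zu}
  z = \pm\xi - 2\gamma u,
\end{equation}
with the upper sign for $m>0$ and the lower sign for $m=0$.

\section*{Fluctuation-dissipation relations}

Since $h$ merely shifts the noise, the Cameron-Martin formula gives
\begin{equation}
  \label{eq:cm}
  \mean{B}_h = \mean{B\,E_h[\xi]}, \qquad
  E_h[\xi] \equiv \exp\left\{\frac{1}{2\gamma T}\IInt{\tau}{0}{t}h\cdot\xi
    - \frac{1}{4\gamma T}\IInt{\tau}{0}{t}h^2\right\},
\end{equation}
for any functional $B$ of the history up to time $t$. To first order in $h$,
the response function $R_A(t,\tau)\equiv\delta\mean{A(t)}_h/\delta
h(\tau)|_{h=0}$ for $\tau<t$ becomes
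\begin{equation}
  \label{eq:resp}
  TR_A(t,\tau) = \frac{1}{2\gamma}\mean{A(t)\xi^\top(\tau)}
  = \mean{A(t)\dot x^\top(\tau)} + \frac{1}{2\gamma}\mean{A(t)z^\top(\tau)}.
\end{equation}
This splitting is well known~\cite{cugl94,baie09}. The first term on the right
is the equilibrium FDT and the second term its violation.

There is a nonlinear counterpart. Let $\nu(t)$ be any reference velocity
depending on the history up to time $t$, and let
\begin{equation}
  W_\nu \equiv \IInt{\tau}{0}{t} h\cdot(\dot x-\nu)
\end{equation}
be the work done on the relative motion. The ordinary work is $W\equiv W_0$. In
the unperturbed system, $E_h[\xi]e^{-W_\nu/T}=E_h[z+2\gamma\nu]$. Replacing $B$
by $Be^{-W_\nu/T}$ in eq.~\eqref{eq:cm} thus yields
\begin{equation}
  \label{eq:weight}
  \mean{B\,e^{-W_\nu/T}}_h = \mean{B\,E_h[z+2\gamma\nu]}.
\end{equation}
In equilibrium, the nonlinear FDT of Bochkov and Kuzovlev~\cite{boch77} states
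that
\begin{equation}
  \label{eq:bk}
  \mean{[A(t)-\mean{A}]\,e^{-W/T}}_h = 0, \qquad \mean{e^{-W/T}}_h = 1
\end{equation}
for functions $A$ of the instantaneous state. Its expansion in powers of $h$
generates the ordinary FDT followed by a hierarchy of relations for the
higher-order responses. These are the relations we want to restore.

\section*{Restoring the fluctuation-dissipation theorem}

In eq.~\eqref{eq:resp} and, for $\nu=0$, in eq.~\eqref{eq:weight}, an
observable violates the FDT only through its correlation with the outgoing
noise. We therefore introduce the conditional mean and the relative observable,
\begin{equation}
  \label{eq:hat}
  \hat A(t) \equiv \mean{A(t)\,\big|\,z(\tau),\ 0\leqslant\tau\leqslant t},
  \qquad a(t) \equiv A(t) - \hat A(t).
\end{equation}
The conditional mean is computed once, with the {\em unperturbed} statistics.
It is then a fixed functional of $z$, which is used unchanged in the perturbed
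system, just as the local mean velocity is in ref.~\cite{spec06}.

By construction, $a(t)$ is orthogonal to every square-integrable functional of
$z$ on $[0,t]$. The last term in eq.~\eqref{eq:resp} therefore drops out. So
does the right hand side of eq.~\eqref{eq:weight} for $B=a(t)$ and $\nu=0$,
since $E_h[z]$ is square integrable by our assumption on the exponential
moments. We obtain
\begin{equation}
  \label{eq:claim}
  TR_a(t,\tau) = \mean{a(t)\dot x^\top(\tau)}, \qquad
  \mean{a(t)\,e^{-W/T}}_h = 0
\end{equation}
for every observable and every protocol $h$.

For the velocity we choose, from now on,
\begin{equation}
  \label{eq:v}
  \nu(t) \equiv \hat u(t), \qquad v(t) \equiv \dot x(t) - \nu(t),
\end{equation}
and we consider, in the unperturbed system,
\begin{equation}
  \label{eq:w}
  w \equiv z + 2\gamma\nu = \xi - 2\gamma v = \pm\xi - 2\gamma(u-\hat u).
\end{equation}
The first form shows that $w$ is a causal functional of $z$. The last form
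shows that its time integral is continuous, has the quadratic variation of the
integral of $\xi$, and has future increments of zero mean given the past of
$z$. By L\'evy's characterization of Brownian motion, $w$ is Gaussian white
noise of strength $2\gamma T$. This is the innovation theorem of filtering
theory~\cite{lipt01}.

Inserting $w=\xi-2\gamma v$ into
$\mean{w(t)w^\top(\tau)}=\mean{\xi(t)\xi^\top(\tau)}$ leads to
\begin{equation}
  \label{eq:vv}
  2\gamma\mean{v(t)v^\top(\tau)}
  = \mean{v(t)\xi^\top(\tau)} + \mean{\xi(t)v^\top(\tau)}.
\end{equation}
For $t>\tau$, the last term vanishes by causality and the preceding one is a
response function. Moreover, $E_h[w]$ is a square-integrable functional of $z$
with unit mean, which we use in eq.~\eqref{eq:weight}. Hence
\begin{equation}
  \label{eq:claim:v}
  TR_v(t,\tau) = \mean{v(t)v^\top(\tau)}, \qquad
  \mean{e^{-W_\nu/T}}_h = 1, \qquad \mean{a(t)\,e^{-W_\nu/T}}_h = 0.
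\end{equation}
Equations~\eqref{eq:claim} and~\eqref{eq:claim:v} are our main result. The
first relation in eq.~\eqref{eq:claim:v} is that of ref.~\cite{spec06}, now for
an arbitrary causal force. The second implies $\mean{W_\nu}_h\geqslant0$ by
Jensen's inequality, so that no protocol can extract work from the relative
motion. Stationarity has not been used. In a steady state, the record in
eq.~\eqref{eq:hat} may be extended into the infinite past without changing the
arguments, and then $a$ and $v$ are stationary.

The velocity relation alone does not single out a reference. Every reference
that makes $z+2\gamma\nu$ white satisfies it. For $m=0$, one example is the
trivial choice $F/\gamma$. For overdamped Markovian dynamics, another one is
the local mean velocity $\vs(x)$, because $z+2\gamma\vs$ is the noise driving
the time-reversed diffusion~\cite{ande82}. In this way, eq.~\eqref{eq:vv}
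contains the result of ref.~\cite{spec06}.

Equation~\eqref{eq:claim}, in contrast, does single out $\hat A$. Suppose that
another square-integrable correction $B$ achieves
$\mean{[A(t)-B]e^{-W/T}}_h=0$ for all $h$. By eq.~\eqref{eq:weight},
\begin{equation}
  \mean{[A(t)-B]\exp\left\{\frac{1}{2\gamma T}\IInt{\tau}{0}{t}h\cdot z\right\}}
  = 0.
\end{equation}
Fix a partition of $[0,t]$ and consider the integrals of $z$ over its
intervals. The weight $A(t)-B$ induces a signed measure on these variables. Its
Laplace transform vanishes identically, and therefore so does the measure.
Since the partition is arbitrary, $B$ has the same conditional mean as $A(t)$,
and
\begin{equation}
  \label{eq:min}
  \mean{B^2} = \langle\hat A^2\rangle + \langle(B-\hat A)^2\rangle.
\end{equation}
Hence $\hat A$ is the unique {\em smallest} correction that restores
eq.~\eqref{eq:claim} to all orders.

\section*{Connection to the entropy production}

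To see how large the correction is, we need a thermodynamic description. From
here on we consider a steady state. Whenever the entropy production appears, we
assume in addition that the complete system has a Markovian state $Y$, which
need not be observable, and that $F=F(Y)$ is even under time reversal. Let $P$
be the stationary path distribution on $[0,t]$ and $\ps$ the distribution of
$Y$. The reversed distribution $P^\dagger$ is generated by drawing a state from
$\ps$, inverting its odd variables, running the dynamics for a time $t$, and
reversing the resulting path. The total entropy production rate $\sigma$ is
given by the relative entropy~\cite{kawa07,seif12}
\begin{equation}
  \sigma t = \KL(P\|P^\dagger).
\end{equation}
In an isothermal system with local detailed balance, $T\sigma$ is the mean rate
of the housekeeping heat.

Reversing a path changes the sign of $\dot x$ but not that of $\ddot x$ or $F$.
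By eq.~\eqref{eq:z}, the outgoing noise of a path drawn from $P^\dagger$ is
thus the incoming noise of the run that generated it, read backwards. Its final
state $Y(t)$ is the state drawn at the start of that run. Under $P^\dagger$,
therefore, $z$ is white and independent of $Y(t)$, and $Y(t)$ has the
distribution $\ps$. Relative entropy cannot increase if we retain only $Y(t)$
and $z$. The chain rule then gives
\begin{equation}
  \label{eq:dp}
  \sigma t \geqslant M(t) + \KL_z(t).
\end{equation}
Here $M(t)$ is the mutual information between $Y(t)$ and the record of $z$, and
$\KL_z(t)$ is the relative entropy of this record with respect to white noise.

According to eq.~\eqref{eq:w}, $z$ is white noise plus the drift $-2\gamma\nu$,
which depends only on its own past. Its density with respect to white noise is
the Girsanov factor~\cite{lipt01}, with logarithm
$-T^{-1}\int\nu\cdot w\,\dd\tau+(\gamma/T)\int\nu^2\dd\tau$. The It\^o integral
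has zero mean, so that $\KL_z$ is the mean of the second term, a formula due to
F\"ollmer~\cite{foll85}. We arrive at
\begin{equation}
  \label{eq:cost}
  \sigma t \geqslant M(t) + \frac{\gamma}{T}\IInt{\tau}{0}{t}\mean{\nu^2(\tau)}.
\end{equation}
The equal sign holds if all coordinates are tagged and $F(x)$ is smooth. In
this case no information has been discarded, because the path can be recovered
from $Y(t)$ and $z$ by integrating eq.~\eqref{eq:z} backwards.

Both terms in eq.~\eqref{eq:cost} measure the size of our correction. If the
values of $A(Y)$ lie in an interval of length $\ell$, Pinsker's inequality
gives
\begin{equation}
  \mean{[\hat A(t)-\mean{A}]^2} \leqslant \tfrac12\ell^2M(t)
  \leqslant \tfrac12\ell^2\sigma t.
\end{equation}
The mean square of $\nu$ increases with the length of the record and, by
martingale convergence, tends to its value for an infinite record. For the
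latter we thus have
\begin{equation}
  \label{eq:nu}
  \gamma\mean{\nu^2} \leqslant T\sigma.
\end{equation}
For overdamped Markovian dynamics, $T\sigma=\gamma\mean{\vs^2}$, so that $\nu$
is never larger in mean square than the local mean velocity. In equilibrium,
$\nu=0$ and $\hat A=\mean{A}$ for all functions of the state, and our relations
reduce to eq.~\eqref{eq:bk}. The underlying fact, that the output is then white
and independent of the present state, is known in queueing theory as the
Brownian version of Burke's theorem~\cite{ocon01}.

\section*{Bounding the violation}

Equation~\eqref{eq:cost} has a consequence that can be tested without knowing
$F$. With the mean velocity $\vm\equiv\mean{\dot x}$, we define the violation
function
\begin{equation}
  I(t) \equiv \mean{[\dot x(t)-\vm][\dot x(0)-\vm]^\top}
  - T\left[R_{\dot x}(t)+R^\top_{\dot x}(-t)\right],
\end{equation}
which we assume to be bounded and integrable. (For $m=0$ the $\delta$-peaks at
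$t=0$ cancel.) From $z=\xi-2\gamma\dot x$ and eq.~\eqref{eq:resp}, the
covariance of the outgoing noise is $2\gamma T\delta(t)+4\gamma^2I(t)$. Its
spectrum in units of $2\gamma T$ is the Hermitian matrix
\begin{equation}
  \label{eq:r}
  r(\omega) \equiv 1 + \frac{2\gamma}{T}\IInt{t}{-\infty}{\infty}
  e^{i\omega t}I(t)
  = 1 + \frac{2\gamma}{T}\left\{S(\omega)
    - T[R(\omega)+R^\dagger(\omega)]\right\},
\end{equation}
where $S(\omega)$ is the velocity spectrum and $R(\omega)$ the complex
mobility.

We now bound $\KL_z$ in terms of $r$, without assuming that $z$ is Gaussian.
Consider the Fourier coefficients
\begin{equation}
  \zeta_k \equiv (2\gamma Tt)^{-1/2}\IInt{\tau}{0}{t}e^{i\omega_k\tau}z(\tau),
  \qquad \omega_k\equiv 2\pi k/t, \quad k=0,1,2,\dots
\end{equation}
For white noise they are independent standard Gaussian vectors, real for $k=0$
and complex for $k\geqslant1$. For the actual process,
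$\mean{\zeta_0}=-(2\gamma t/T)^{1/2}\vm$, while for $k\geqslant1$ the mean
vanishes and
\begin{equation}
  r_k \equiv \langle\zeta_k\zeta_k^\dagger\rangle
  = 1 + \frac{2\gamma}{T}\IInt{\tau}{-t}{t}
  \left(1-\frac{|\tau|}{t}\right)e^{i\omega_k\tau}I(\tau).
\end{equation}
These matrices are invertible because $z$ has a density with respect to white
noise. We use the Gibbs inequality
$\KL_z\geqslant\mean{g}-\ln\mean{e^g}_\mathrm{white}$ with
\begin{equation}
  g = \mean{\zeta_0}\cdot\zeta_0
  + \sum_{k=1}^n\zeta_k^\dagger(1-r_k^{-1})\zeta_k.
\end{equation}
The two averages are $\mean{g}=\mean{\zeta_0}^2+\sum_k\tr(r_k-1)$ and
$\ln\mean{e^g}_\mathrm{white}=\mean{\zeta_0}^2/2+\sum_k\ln\det r_k$. Letting
$n\to\infty$, we find
\begin{equation}
  \frac{\KL_z(t)}{t} \geqslant \frac{\gamma\vm^2}{T}
  + \frac1t\sum_{k=1}^\infty\tr\Psi(r_k), \qquad
  \Psi(r) \equiv r-1-\ln r \geqslant 0.
\end{equation}
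For $t\to\infty$, the difference $r_k-r(\omega_k)$ vanishes uniformly in $k$.
The sum is the integral of a non-negative step function of $\omega$, so that
Fatou's lemma applies. Together with eq.~\eqref{eq:nu} we obtain
\begin{equation}
  \label{eq:bound}
  \sigma \geqslant \frac{\gamma}{T}\mean{\nu^2}
  \geqslant \frac{\gamma\vm^2}{T}
  + \Wint\tr\left[r(\omega)-1-\ln r(\omega)\right].
\end{equation}
The integrand is non-negative and vanishes exactly where the FDT holds. The
bound therefore remains valid for any choice of tagged coordinates and {\em any
  frequency band}. Apart from the measured mean velocity, correlation, and
response, it needs only $\gamma$ and $T$.

If all coordinates are tagged, we can compare with the Harada-Sasa
equality~\cite{hara05}, which in our notation reads
\begin{equation}
  \label{eq:hs}
  \sigma = \frac{\gamma\vm^2}{T} + \Wint\tr\left[r(\omega)-1\right].
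\end{equation}
Equation~\eqref{eq:bound} then becomes the constraint
$\int_0^\infty\ln\det r\,\dd\omega\geqslant0$, which is stronger than the
second law. It also follows that the bound is sharp. For a stable linear
network $F=-Kx$ with an arbitrary real matrix $K$, the Fourier transform of
eq.~\eqref{eq:z} is
\begin{equation}
  z = (K-m\omega^2+i\gamma\omega)(K-m\omega^2-i\gamma\omega)^{-1}\xi.
\end{equation}
The two matrices in parentheses are complex conjugates, whence $\det r=1$ at
every frequency. By eq.~\eqref{eq:hs}, both inequalities in
eq.~\eqref{eq:bound} are then equalities, arbitrarily far from equilibrium.
Related logarithmic integrals occur in Bode's theory of feedback~\cite{bode45},
in second laws for linear delayed feedback~\cite{muna14}, and in Gaussian
estimates of irreversibility~\cite{sear21}. In contrast to these,
eq.~\eqref{eq:bound} assumes neither linear dynamics nor Gaussian statistics.

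We note two further consequences for a single measured coordinate. First, the
cross spectrum of $z$ and $\xi$ is $2\gamma T(1-2\gamma R)$. The Cauchy-Schwarz
inequality gives $r\geqslant\mathcal G\equiv|1-2\gamma R|^2$, which is
equivalent to Dechant's inequality $S\geqslant2\gamma T|R|^2$~\cite{dech25}.
Since $\Psi(r)$ increases for $r\geqslant1$,
\begin{equation}
  \sigma \geqslant \int_{\omega>0,\;\mathcal G>1}\frac{\dd\omega}{2\pi}\;
  \left[\mathcal G(\omega)-1-\ln\mathcal G(\omega)\right].
\end{equation}
Here $\mathcal G$ is the power gain of the reflected wave. It exceeds unity,
for instance, wherever $\real R<0$. Amplification thus has a minimal cost that
can be read off from the response alone. This connects the inequality of
ref.~\cite{dech25} to dissipation, a question raised there.

Second, the bound extends to a viscoelastic bath made of Maxwell modes
$\gamma_j\dot y_j=k_j(x-y_j)+\xi_j$ at temperature $T$, which interact only
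with $x$. With $L_j\equiv k_j/(k_j-i\omega\gamma_j)$, the total thermal force
on $x$ is $\xi_\mathrm{tot}=\xi+\sum_jL_j\xi_j$, and the real part of the
friction kernel is $\Gamma(\omega)=\gamma+\sum_j\gamma_j|L_j|^2$. We formally
tag the modes as well. Their outgoing noises are
$z_j=(L_j/L_j^*)\xi_j-2\gamma_jL_j\dot x$, so that
\begin{equation}
  z + \sum_jL_j^*z_j = \xi_\mathrm{tot} - 2\Gamma\dot x.
\end{equation}
The spectrum of $\xi_\mathrm{tot}$ is $2T\Gamma$, and the cross spectrum of
$\dot x$ and $\xi_\mathrm{tot}$ is $2T\Gamma R$. The spectrum of the left hand
side, divided by $2T\Gamma$, is therefore $1+(2\Gamma/T)(S-2T\real R)$. This
quantity has the form $e^\dagger re$, with $r$ the matrix of the enlarged set
and $e$ a unit vector. Since $\Psi$ is convex and non-negative,
$\Psi(e^\dagger re)\leqslant\tr\Psi(r)$. The lower bound on $\sigma$ thus holds
with $\Gamma(\omega)$ in place of $\gamma$ in eq.~\eqref{eq:r} and with
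$\Gamma(0)$ in the drift term. The modes need not be measured.

\section*{Illustrations}

For $d=1$ and $r(\omega)>0$, a reference velocity that suffices for linear
response can be built directly from the measured violation. By the
Wiener-L\'evy theorem, $\ln r$ is the Fourier transform of an even function
$c(t)$, which is integrable and square integrable. We set
\begin{equation}
  \label{eq:filter}
  G(\omega) \equiv \exp\IInt{t}{0}{\infty}e^{i\omega t}c(t), \qquad
  2\gamma(\vl-\vm) \equiv (G^{-1}-1)(z+2\gamma\vm),
\end{equation}
where $G$ and $G^{-1}$ act as causal filters and $|G|^2=r$. Then
$w=z+2\gamma\vl$ has zero mean and the flat spectrum $2\gamma T$. This is all
that eq.~\eqref{eq:vv} requires, so $\dot x-\vl$ obeys the velocity FDT.
Furthermore, $2\gamma(u-\vl)=\pm\xi-w$ is uncorrelated with the past of $z$.
Hence $\vl$ is the Wiener estimate of $u$, and it coincides with $\nu$ for
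Gaussian systems.

The spectrum of $2\gamma\vl$ is $2\gamma T|G-1|^2$, where
$|G-1|^2=\Psi(r)-2\real(G-1-\ln G)$. The integrable function
$G-1-\ln G=\sum_{n\geqslant2}(\ln G)^n/n!$ is the transform of a sum of
convolutions of causal functions. This sum is continuous and vanishes at $t=0$,
so the frequency integral of $G-1-\ln G$ is zero. As in the classical theory of
linear filters~\cite{yovi55}, we are left with
\begin{equation}
  \frac{\gamma}{T}\mean{\vl^2} = \frac{\gamma\vm^2}{T} + \Wint\Psi(r(\omega)).
\end{equation}
Multiplied by $T$, the right hand side of eq.~\eqref{eq:bound} is thus exactly
the power that friction would dissipate at the velocity $\vl$.

As an example without a finite-dimensional Markovian state, we take an
overdamped particle in a delayed trap, $F(t)=-\gamma\kappa x(t-\td)$. It has a
Gaussian steady state for $0<\kappa\td<\pi/2$, where $s+\kappa e^{-s\td}$ has
no zero with $\real s\geqslant0$~\cite{kuch92}. With $s=-i\omega$,
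\begin{equation}
  z = -\frac{s-\kappa e^{-s\td}}{s+\kappa e^{-s\td}}\,\xi.
\end{equation}
A zero of the numerator with $\real s\geqslant0$ obeys $|s|\leqslant\kappa$ and
$\imag s=-\kappa e^{-\td\real s}\sin(\td\imag s)$, which forces $\imag s=0$.
There is thus exactly one such zero, the positive solution of
$\lambda=\kappa e^{-\lambda\td}$. Reflecting it into the left half plane gives
\begin{equation}
  G = \frac{s-\kappa e^{-s\td}}{s+\kappa e^{-s\td}}\,\frac{s+\lambda}{s-\lambda},
  \qquad w = \frac{\lambda-s}{\lambda+s}\,\xi, \qquad
  \gamma v = \frac{s}{s+\lambda}\,\xi.
\end{equation}
The relative velocity is precisely that of an {\em equilibrium} particle in a
trap of stiffness $\gamma\lambda$. Both sides of the velocity FDT equal
$-(T\lambda/\gamma)e^{-\lambda(t-\tau)}$. The reference velocity
\begin{equation}
  \nu(t) = \IInt{\tau}{0}{\infty}e^{-\lambda\tau}
  \left[\lambda\dot x(t-\tau)-\kappa\dot x(t-\td-\tau)\right]
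\end{equation}
is an explicit functional of the trajectory, and it vanishes for $\td=0$.

We finally return to the ring of ref.~\cite{spec06}, where $m=0$ and
$F=f-V'(x)$ with a periodic potential $V$. Here the nonlinear conditional mean
is explicit as well. Let $x_0(x,z)$ be the starting point obtained by
integrating $\gamma\dot x=-F(x)-z$ backwards from $x(t)=x$. The ratio of path
weights is $\dd P/\dd P^\dagger=e^{Q/T}\ps(x_0)/\ps(x)$, where $Q$ is the heat
released along this path~\cite{seif12}. Since $x(t)$ and $z$ are independent
under $P^\dagger$, Bayes' rule gives
\begin{equation}
  p(x|z) \propto \ps(x_0)\exp\left\{[V(x_0)-V(x)+f(x-x_0)]/T\right\}.
\end{equation}
For $f=0$ this is the Boltzmann distribution, whatever the record.

The ring also shows why the bound~\eqref{eq:bound} has to be quadratic for
small violations, $\Psi(r)\approx(r-1)^2/2$. In ref.~\cite{spec06} it was shown
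that $I(t)=\mean{\dot x(t)\vs(x(0))}-\vm^2$ for $t>0$, and the linear bound
$\mean{\dot x(t)\vs(x(0))}\leqslant\mean{\vs^2}$ was stated. This bound does
not hold in general. Set $\gamma=T=1$, let the period be $2\pi$, and write
$\mathcal L=F\partial_x+\partial_x^2$. Because $\vs\ps=\js$ is the constant
current,
\begin{equation}
  \mean{\dot x(t)\vs(x(0))} = \js\IInt{x}{0}{2\pi}e^{t\mathcal L}F
  = \mean{\vs^2} - \js\left[\frac{t^2}{2}\IInt{x}{0}{2\pi}FF'^2+O(t^3)\right],
\end{equation}
where we have used $\mean{\vs^2}=2\pi f\js$, $\int\mathcal LF\,\dd x=0$, and
$\int\mathcal L^2F\,\dd x=-\int FF'^2\dd x$. For
$F=f+\cos x-\frac12\cos2x$, the last integral is
$\int FF'^2\dd x=2\pi(f-3/8)$. The linear bound thus fails at short times for
all $0<f<3/8$.

For $f\to0$ in this example, the violation is of order $\js\sim f$ whereas
$\sigma\sim f^2$. This agrees with the breakdown of the inequality between
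diffusion coefficient and mobility that has been found for asymmetric
potentials~\cite{sasa05}. At first order in $f$, the function $I(t)$ is not
identically zero but vanishes at $t=0$, so its spectrum takes both signs.
Restricting eq.~\eqref{eq:hs} to a band with $r>1$ then overestimates $\sigma$
by a factor of order $1/f$, while eq.~\eqref{eq:bound} remains valid.

\section*{Perspectives}

The two results make different demands on an experiment. A test of the restored
FDT requires the total force on the tagged particle along its trajectory. This
force is known in a feedback trap, for which the delayed trap above gives a
prediction without free parameters. The bound~\eqref{eq:bound} requires only
the correlation and response spectra that are recorded in active microrheology,
together with the friction and temperature of the bath.

Several questions remain. For nonlinear systems with hidden variables,
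computing $\hat A$ is a nonlinear filtering problem, and we have not shown that
the record of $x$ alone suffices for a restoration. Our construction uses a
white component of the thermal noise and a spatially uniform probing force.
Finally, we have proved sharpness of eq.~\eqref{eq:bound} only when all
coordinates are tagged. It would be interesting to know how closely a hidden
machine acting on a single coordinate can approach this bound.

\begin{thebibliography}{99}

\bibitem{kubo} R. Kubo, Rep. Prog. Phys. {\bf 29}, 255 (1966).

\bibitem{spec06} T. Speck and U. Seifert, Europhys. Lett. {\bf 74}, 391 (2006);
  arXiv:cond-mat/0511696.

\bibitem{chet08} R. Chetrite, G. Falkovich, and K. Gaw\c{e}dzki, J. Stat. Mech.
  P08005 (2008).

\bibitem{chet09} R. Chetrite and K. Gaw\c{e}dzki, J. Stat. Phys. {\bf 137}, 890
  (2009).

\bibitem{agar72} G. S. Agarwal, Z. Phys. {\bf 252}, 25 (1972).

\bibitem{pros09} J. Prost, J.-F. Joanny, and J. M. R. Parrondo, Phys. Rev.
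  Lett. {\bf 103}, 090601 (2009).

\bibitem{seif10} U. Seifert and T. Speck, EPL {\bf 89}, 10007 (2010).

\bibitem{soko26} I. M. Sokolov, arXiv:2609.20525.

\bibitem{engb23} K. Engbring, D. Boriskovsky, Y. Roichman, and B. Lindner,
  Phys. Rev. X {\bf 13}, 021034 (2023).

\bibitem{goer26} R. Goerlich, A. Tartar, Y. Roichman, and I. M. Sokolov,
  arXiv:2601.05198.

\bibitem{maes13} C. Maes, S. Safaverdi, P. Visco, and F. van Wijland, Phys.
  Rev. E {\bf 87}, 022125 (2013).

\bibitem{cugl97} L. F. Cugliandolo, D. S. Dean, and J. Kurchan, Phys. Rev.
  Lett. {\bf 79}, 2168 (1997).

\bibitem{hara05} T. Harada and S.-i. Sasa, Phys. Rev. Lett. {\bf 95}, 130602
  (2005); Phys. Rev. E {\bf 73}, 026131 (2006).

\bibitem{dech25} A. Dechant, arXiv:2510.15228.

\bibitem{zhen26} J. Zheng and Z. Lu, arXiv:2602.18631.

\bibitem{kwon26} E. Kwon, H.-M. Chun, H. Park, and J. S. Lee, arXiv:2605.05038.

\bibitem{gu26} J. Gu, arXiv:2604.20362.

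\bibitem{nyqu28} H. Nyquist, Phys. Rev. {\bf 32}, 110 (1928).

\bibitem{cugl94} L. F. Cugliandolo, J. Kurchan, and G. Parisi, J. Phys. I
  France {\bf 4}, 1641 (1994).

\bibitem{baie09} M. Baiesi, C. Maes, and B. Wynants, Phys. Rev. Lett.
  {\bf 103}, 010602 (2009).

\bibitem{boch77} G. N. Bochkov and Yu. E. Kuzovlev, Sov. Phys. JETP {\bf 45},
  125 (1977).

\bibitem{lipt01} R. S. Liptser and A. N. Shiryaev, {\em Statistics of Random
    Processes I}, 2nd ed. (Springer, Berlin, 2001), chapter 7.

\bibitem{ande82} B. D. O. Anderson, Stoch. Process. Appl. {\bf 12}, 313 (1982).

\bibitem{kawa07} R. Kawai, J. M. R. Parrondo, and C. Van den Broeck, Phys. Rev.
  Lett. {\bf 98}, 080602 (2007).

\bibitem{seif12} U. Seifert, Rep. Prog. Phys. {\bf 75}, 126001 (2012).

\bibitem{foll85} H. F\"ollmer, in {\em Stochastic Differential Systems:
    Filtering and Control}, Lecture Notes in Control and Information Sciences
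  Vol. 69 (Springer, Berlin, 1985), p. 156.

\bibitem{ocon01} N. O'Connell and M. Yor, Stoch. Process. Appl. {\bf 96}, 285
  (2001).

\bibitem{bode45} H. W. Bode, {\em Network Analysis and Feedback Amplifier
    Design} (Van Nostrand, New York, 1945).

\bibitem{muna14} T. Munakata and M. L. Rosinberg, Phys. Rev. Lett. {\bf 112},
  180601 (2014).

\bibitem{sear21} D. S. Seara, B. B. Machta, and M. P. Murrell, Nat. Commun.
  {\bf 12}, 392 (2021).

\bibitem{yovi55} M. C. Yovits and J. L. Jackson, IRE Natl. Conv. Rec., part 4,
  193 (1955).

\bibitem{kuch92} U. K\"uchler and B. Mensch, Stochastics Stochastics Rep.
  {\bf 40}, 23 (1992).

\bibitem{sasa05} K. Sasaki and S. Amari, J. Phys. Soc. Jpn. {\bf 74}, 2226
  (2005).

\end{thebibliography}

\end{document}
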